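\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{para}[equation]{}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\title[Growth of lattice homology]{The growth of lattice and Heegaard Floer homology\\ along cyclic covers of algebraic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

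\begin{abstract}
Let $f$ be a reduced plane curve singularity, and let $M_n$ be the link of $\{z^n=f(x,y)\}$, that is, the $n$--fold cyclic branched cover of the link of $f$. We determine the leading asymptotics of the lattice homology of $M_n$, hence of its Heegaard Floer homology, along all $n$ for which $M_n$ is a rational homology sphere.

The growth is polynomial, and its degree is read from the resolution graph of $f$. For an irreducible germ and integral homology sphere covers, the degree is the number of Puiseux pairs. The number of cyclic summands of length at least $j$ is asymptotically a product of contributions of the Seifert pieces, and these summands are distributed among the homological degrees by a binomial law. The order of the $U$--torsion stays bounded.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Fix a reduced germ $f:(\C^2,0)\to(\C,0)$ with $r$ branches, which is neither smooth nor an ordinary node. The link $M_n$ of the suspension singularity $\{z^n=f(x,y)\}$ is the $n$--fold cyclic cover of $S^3$ branched along the link of $f$. Throughout this note $n$ runs over those integers for which $M_n$ is a rational homology sphere. Then $M_n$ has a lattice homology $\bH_*=\oplus_q\bH_q$ \cite{Nlat,NFilt}. We take its coefficients in an arbitrary field $\F$, and we sum it over all spin$^c$ structures. By Zemke's theorem \cite{Z}, for $\F=\F_2$ it agrees with the Heegaard Floer module $HF^-(M_n)$, after completion with respect to $U$.

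We answer the following question: how do these $\F[U]$--modules grow with $n$?

\subsection{Motivations} The question arises in three contexts.

\vspace{2mm}
\noindent{\bf (I)} {\it Floer homology of cyclic branched covers}

The growth of the first homology of the cyclic branched covers of a knot is governed by the Alexander polynomial \cite{GS,R}. Much less is known for Heegaard Floer homology. Hedden and Mark \cite{HM} proved that for a fibered knot with fractional Dehn twist coefficient $\tau$ the $n$--fold cover satisfies $\dim HF_{red}\geq n|\tau|-1$, and they expect at least linear growth for most knots. The covers of torus knots are Seifert manifolds, to which the algorithm of \cite{NOSz} applies; explicit families with linear growth can be found in \cite{T}. For the other algebraic knots each individual cover is computable (see e.g. \cite{Ha}), but to our knowledge the order of growth was not known. We determine it for every algebraic link. It is linear only for torus knots.

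\vspace{2mm}
\noindent{\bf (II)} {\it Behaviour under splicing}

The Euler characteristic of the lattice homology is the normalized Seiberg--Witten invariant \cite{JEMS}. For irreducible $f$ and the canonical spin$^c$ structure of $M_n$ it was computed by Neumann and Wahl \cite{NW} in the integral homology sphere case, and by N\'emethi and Nicolaescu \cite{NN} in general. It equals the geometric genus, hence it is $O(n)$. These computations rest on {\it additivity} under splicing. For the modules themselves we find an asymptotically {\it multiplicative} law. (For splices of two knot complements a lower bound of product type is due to Hedden and Levine \cite{HL}.)

\vspace{2mm}
\noindent{\bf (III)} {\it The higher lattice homology modules}

The modules $\bH_q$ with $q\geq1$ are known for few families, the main one being the negative surgeries along connected sums of algebraic knots \cite{NR}. Our formula gives their size for suspension singularities.

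\subsection{The main statements}

\begin{para}
Let $\Gamma_1$ be the minimal embedded resolution graph of $f$. Its {\it nodes} are the vertices of valency at least three, arrows included. Let $N$ be the least common multiple of the multiplicities of $f$ at the nodes. Let $\cE_1$ be the set of (possibly empty) strings which join a node to another node or to an arrowhead. For $e\in\cE_1$ let $d_e$ be the greatest common divisor of the multiplicities along $e$, its two ends included. Set
\begin{equation}\label{eq:exp}
\varepsilon=\varepsilon(n):=\sum_{e\in\cE_1}\gcd(n,d_e),\qquad \nu=\nu(n):=\varepsilon-r+1.
\end{equation}
The graph of $M_n$ has a set $\cN_n$ of $\nu$ nodes and a set $\cE_n$ of $\varepsilon$ such strings. Each $e\in\cE_n$ has a {\it screw number} $t_e>0$, which is proportional to $n$ on each residue class mod $N$, see Section \ref{s:prel}. With each $v\in\cN_n$ we associate integers $B_1(v)\geq B_2(v)\geq\cdots\geq0$, almost all zero, see \ref{ss:B}. They do not depend on $\F$, and their collection depends only on $f$ and on $n$ mod $N$.

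Write $\bH_{q,red}$ as a direct sum of modules $\F[U]/(U^\ell)$, and let $B_j(\bH_q)$ be the number of summands with $\ell\geq j$. The constants implied by $O(\cdot)$ never depend on $n$ or on the spin$^c$ structure.
\end{para}

\begin{theorem}\label{th:main}
(a) There is an integer $J$, depending only on $f$, such that $U^J$ annihilates $\bH_{*,red}(M_n)$.

(b) For every $q\geq0$ and $j\geq1$
$$B_j(\bH_q(M_n))=\binom{\nu-1}{q}\cdot\prod_{e\in\cE_n}t_e\cdot\prod_{v\in\cN_n}B_j(v)\ +\ O(n^{\varepsilon-1}).$$

(c) One has $B_1(v)\geq1$ for every node. Consequently
$$\dim\bH_{q,red}(M_n)=\binom{\nu-1}{q}\,c\,n^{\varepsilon}+O(n^{\varepsilon-1}),
\qquad c:=\prod_{e\in\cE_n}\frac{t_e}{n}\cdot\sum_{j\geq1}\prod_{v\in\cN_n}B_j(v),$$
where $c$ is a positive rational number depending only on $f$ and on $n$ mod $N$.
\end{theorem}

Via \cite{Z} and the identity $\dim\widehat{HF}=|H_1(M_n,\Z)|+2\sum_qB_1(\bH_q)$ we obtain the answer to {\bf (I)}. (The first term is $O(n^{\varepsilon-\nu})$, see (\ref{eq:H}).)

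\begin{corollary}\label{cor:HF} With coefficients in $\F_2$,
\begin{align*}
\dim HF_{red}(M_n)&=2^{\nu-1}c\,n^\varepsilon+O(n^{\varepsilon-1}),\\
\dim\widehat{HF}(M_n)&=2^{\nu}\prod_{e\in\cE_n}t_e\prod_{v\in\cN_n}B_1(v)+O(n^{\varepsilon-1}).
\end{align*}
Both have exact order $n^\varepsilon$.
\end{corollary}

\begin{para}\label{p:irr}
Assume now that $f$ is irreducible with Newton pairs $\{(p_i,q_i)\}_{i=1}^g$. Put $a_1=q_1$ and $a_{i+1}=q_{i+1}+p_ip_{i+1}a_i$. Let $0=s_{i,1}<s_{i,2}<\cdots$ be the elements of the semigroup $\langle p_i,a_i\rangle$.
\end{para}

\begin{theorem}\label{th:irr}
One has $\varepsilon=\nu=\sum_{i=1}^g\gcd(n,p_{i+1}\cdots p_g)$. If $n$ is coprime to every $a_ip_i$, then $\varepsilon=g$. If $n\equiv\pm1$ mod $a_ip_i$ for every $i$, then
$$c=\prod_{i=1}^g\frac{q_i}{p_ia_i^2}\ \cdot\ \sum_{j\geq1}\ \prod_{i=1}^g\max\{0,\ a_ip_i-a_i-p_i-2s_{i,j}\}.$$
\end{theorem}

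The coprime case is the one in which $M_n$ is an integral homology sphere \cite{NW}. The Milnor number of the suspension is $(n-1)\mu(f)$. Hence no fixed power of the Milnor number, or of the geometric genus, bounds the reduced lattice homology of hypersurface singularities with integral homology sphere links.

We make no claim about the covers with $b_1>0$, or about non-algebraic links.

\section{Preliminaries. The graphs of the covers}\label{s:prel}

\subsection{Strings and their invariants}

\begin{para}\label{p:strings}
Consider a resolution graph which is a tree, decorated by the arrowheads and the multiplicities of a function with reduced zero set. Fix a nonempty set of vertices, called nodes, which contains all the vertices of valency at least three. The rest of the graph consists of strings, possibly empty. A string starts at a node $v$, and it ends at another node $u$, at an arrowhead, or freely. Accordingly we call it an {\it inner}, an {\it arrow}, or a {\it dead} string. The first two kinds are called {\it long}.

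Let $E_1,\ldots,E_k$ be the curves of a string $e$. We give the index $0$ to $v$ and the index $k+1$ to the other end. Let $m_0,\ldots,m_{k+1}$ be the multiplicities, with $m_{k+1}=0$ if $e$ is dead, and let $d_e$ be their greatest common divisor. Take vectors $\zeta_0,\ldots,\zeta_{k+1}\in\Z^2$ such that consecutive ones form a basis and
$$\zeta_{i-1}+E_i^2\,\zeta_i+\zeta_{i+1}=0\qquad(1\leq i\leq k).$$
They subdivide the strictly convex cone spanned by $\zeta_0$ and $\zeta_{k+1}$. The determinant of the string is $\alpha_e=|\det(\zeta_0,\zeta_{k+1})|$.

The multiplicities obey the same recursion. Hence we can choose the coordinates so that the second coordinate of $\zeta_i$ is $m_i/d_e$, and
$$\zeta_0=o_{v,e}\cdot(\xi_v,1),\qquad
\zeta_{k+1}=\begin{cases}o_{u,e}\cdot(\xi_u,1)\ \text{ with }\xi_u>\xi_v&\text{if $e$ is long,}\\ (1,0)&\text{if $e$ is dead.}\end{cases}$$
Here $o_{v,e}$ and $o_{u,e}$ are the denominators of the rational numbers $\xi_v$ and $\xi_u$. For an arrow string $o_{u,e}=1$, and for a dead string $\alpha_e=o_{v,e}$.
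\end{para}

\begin{definition}
The {\it rotation number} of $e$ at $v$ is $\rho_{v,e}:=m_1/m_0$. The {\it screw number} of a long string is $t_e:=\xi_u-\xi_v=\alpha_e/(o_{v,e}o_{u,e})$.
\end{definition}

These encode the classical invariants of the monodromy, cf. \cite{EN}. Since $\zeta_0,\zeta_1$ is a basis, $\rho_{v,e}$ has exact denominator $o_{v,e}$, and
\begin{equation}\label{eq:zeta}
\zeta_1=\rho_{v,e}\,\zeta_0+(1,0)/o_{v,e}.
\end{equation}
At the other end of an inner string the analogous identity holds with $(-1,0)$. By (\ref{eq:zeta}) the numerators of $\rho_{v,e}$ and $-\xi_v$ are inverse to each other mod $o_{v,e}$. The divisor of the function is numerically trivial on $E_v$, hence
\begin{equation}\label{eq:sumrho}
\textstyle\sum_e\rho_{v,e}=-E_v^2,
\end{equation}
where the sum runs over the strings at $v$.

\subsection{The graph $\Gamma_n$}

The graph $\Gamma_1$ has at least one node, namely the curve created by the last blow up. Contract all the strings of $\Gamma_1$, take the normalization of the cover $z^n=f$ of the resulting surface, and resolve its singular points minimally. We get a resolution of the suspension. Let $\Gamma_n$ be its graph, decorated by the function $z$. Its set of nodes $\cN_n$ consists, by definition, of the curves lying over the nodes of $\Gamma_1$. Let $\cE_n$ be its set of long strings. The next lemma is a form of the standard covering algorithm, cf. \cite{Ncyc}.

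\begin{lemma}\label{lem:cover}
Over a string $e$ of $\Gamma_1$ there are $\gcd(n,d_e)$ strings of $\Gamma_n$, of the same kind as $e$. Their numbers $\xi$ are those of $e$ multiplied by $n':=n/\gcd(n,d_e)$.
\end{lemma}
\begin{proof}
The contracted string is the toric germ associated with the cone of \ref{p:strings}. Up to a unit, $f$ is the monomial given by the linear form $\phi(x,y)=d_ey$. The normalized cover consists of $\gcd(n,d_e)$ toric germs. Each has the same cone and the lattice $\phi^{-1}(n\Z)=\Z\times n'\Z$, and $z$ corresponds to $\phi/n$. Dividing the second coordinate by $n'$ turns the ray of $(\xi,1)$ into the ray of $(n'\xi,1)$. Away from these points the normalized cover is smooth.
\end{proof}

\begin{para}\label{p:finite}
By our assumption on $n$, the graph $\Gamma_n$ is a tree of rational curves. (This holds e.g. if $\gcd(n,N)=1$.) It has $r$ arrowheads. Therefore $|\cE_n|=\varepsilon$ and $|\cN_n|=\nu$, as in (\ref{eq:exp}).

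The number of nodes over a node $w$ of $\Gamma_1$ is the greatest common divisor of $n$ and of the numbers $d_e$ at $w$. The deck group permutes them transitively. By Lemma \ref{lem:cover}, their rotation numbers mod $\Z$, and also the ratios $t_e/n$, depend only on $n$ mod $N$. In particular, the tree of nodes and strings, labelled by these data, belongs to a finite list.

We may assume that $n$ is large. Then the long strings are nonempty, since $\alpha_e>1$. We discard the empty dead strings. All the curves in the strings have self-intersection at most $-2$.
\end{para}

\section{The lattice homology and its reduction to the nodes}

\subsection{The modules $\bH_q$}
We follow \cite{Nlat}, in the homological formulation of \cite{NCurves,NFilt}. Let $w:\Z^s\to\Z$ be a function, and let $R\subset\R^s$ be a union of lattice cubes. The weight $w(\square)$ of a cube is the largest weight of its vertices. Let $\cL_*(R,w)$ be the free $\F[U]$--module generated by the cubes of $R$, with differential
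$$\partial\square=\textstyle\sum\pm\,U^{w(\square)-w(\square')}\,\square',$$
where $\sum\pm\square'$ is the ordinary boundary of $\square$. Its homology is
$$\bH_q(R,w)=\oplus_\kappa H_q(S_\kappa\cap R,\F).$$
Here $S_\kappa$ is the union of the cubes of weight at most $\kappa$, and $U$ is induced by $S_\kappa\subset S_{\kappa+1}$.

Let $L$ be the lattice of $\Gamma_n$, with basis $\{E_i\}_i$. Let $L'$ be its dual, with basis $\{E_i^*\}_i$ given by $(E_i^*,E_j)=-\delta_{ij}$, and set $H=L'/L=H_1(M_n,\Z)$. Let $\chi(x)=-(x,x-Z_K)/2$, where $Z_K$ is the anticanonical cycle. Each class $h\in H$ has a smallest representative $s_h$ in the cone $\cS'=\{x\in L':(x,E_i)\leq0\text{ for all }i\}$. The lattice homology of $M_n$ in the spin$^c$ structure $h$ is given by the weight function $l\mapsto\chi(s_h+l)-\chi(s_h)$ on $L$. It is the sum of one copy of $\F[U]$ in degree $q=0$ and of a finite dimensional module, the reduced part.

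\subsection{The Reduction Theorem}\label{ss:red}
Let $L^\circ\subset L$ be spanned by the curves of the strings, and set $\overline{L}'=L'/L^\circ$. This group is the disjoint union of the sets $s_h+\Z^{\cN_n}$, $h\in H$. Each $x\in\overline{L}'$ has a smallest representative $\hat x\in L'$ such that $(\hat x,E_i)\leq0$ for all $i\notin\cN_n$, and $\hat s_h=s_h$. Put
$$w_h(l):=\chi(\widehat{s_h+l})-\chi(s_h),\qquad \Delta_v(x):=1-(\hat x,E_v)\qquad(l\in\Z^{\cN_n},\ v\in\cN_n).$$
If $h$ is fixed, we write $\Delta_v(l)$ for $\Delta_v(s_h+l)$.

If we decrease the Euler numbers of the nodes sufficiently, then $\Gamma_n$ becomes a rational graph. Thus $\cN_n$ is a set of `bad vertices', and the following result of L\'aszl\'o and N\'emethi applies.

\begin{theorem}\label{th:red} {\rm(\cite[\S3]{LN}; for the homological form see \cite{NFilt}.)}
The lattice homology of $(M_n,h)$ is isomorphic to $\bH_*((\R_{\geq0})^{\cN_n},w_h)$. Moreover, $w_h(l+E_v)-w_h(l)=\Delta_v(l)$.
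\end{theorem}

In \cite{LN} the existence of $\hat x$ and the last identity are stated for $l\geq0$. They extend to every $l$ by translation with a large multiple $y\in L$ of $\sum_{v\in\cN_n}E_v^*$. Indeed, $\widehat{x+y}=\hat x+y$, and both sides of the identity change by $-(y,E_v)$.

\subsection{The increments $\Delta_v$}\label{ss:inc}

Fix $x\in L'$ and a string $e$ at $v$. Let $x_0,\ldots,x_{k+1}$ be the coefficients of $x$ along $e$. Thus $x_0=x_v$ and $x_{k+1}=x_u$, where we put $x_u:=0$ if $e$ is not inner. Let $\ell_x$ be the linear form on $\Q^2$ with $\ell_x(\zeta_0)=x_0$ and $\ell_x(\zeta_{k+1})=x_{k+1}$.

The numbers $(x,E_i)=x_{i-1}+E_i^2x_i+x_{i+1}$ are integers. Hence there is a linear form $\psi_x$ with $\psi_x(\zeta_i)\equiv x_i$ mod $\Z$ for $0\leq i\leq k+1$. Modulo integral forms it depends only on the class of $x$ in $H$. We set
$$\eta_e(x):=\psi_x-\ell_x\ \in\ G_e:={\rm Hom}(\Z^2/\langle\zeta_0,\zeta_{k+1}\rangle,\Q/\Z),$$
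and we let $\theta_{v,e}(x)\in[0,1)$ represent the value of $\eta_e(x)$ at $\zeta_1$. The map $\eta_e\mapsto\theta_{v,e}$ identifies $G_e$ with $\frac1{\alpha_e}\Z/\Z$.

\begin{lemma}\label{lem:theta}
(a) $\hat x_1=\ell_x(\zeta_1)+\theta_{v,e}(x)$.

(b) The map $\overline{L}'\to\Z^{\cN_n}\times\prod_eG_e$, $x\mapsto(\{\Delta_v(x)\}_v,\{\eta_e(x)\}_e)$, is a bijection. Here $e$ runs over all the strings.
\end{lemma}
\begin{proof}
{\it (a)} We must show that $0\leq\hat x_1-\ell_x(\zeta_1)<1$. The cycle $\sum_{i=1}^k(\hat x_i-\ell_x(\zeta_i))E_i$ meets $E_1,\ldots,E_k$ non-positively, so it is effective. This gives the first inequality.

Consider the forms $\varphi\in\psi_x+{\rm Hom}(\Z^2,\Z)$ with $\varphi\geq\ell_x$ on the cone, and let $x'_i$ be the minimum of their values at $\zeta_i$. One of them satisfies $\varphi(\zeta_0)=x_0$ and $\varphi(\zeta_1)<\ell_x(\zeta_1)+1$. Another one satisfies $\varphi(\zeta_{k+1})=x_{k+1}$. Thus $x'$ has the same end values as $x$, and $x'_i\equiv x_i$. Testing with a form which is minimal at $\zeta_i$ we get $x'_{i-1}+E_i^2x'_i+x'_{i+1}\leq0$. By the minimality of $\hat x$ we obtain $\hat x_1\leq x'_1<\ell_x(\zeta_1)+1$.

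{\it (b)} Let $L_e$ be the lattice of $e$. The restriction $L'\to\oplus_eL'_e$ is onto, and its kernel has basis $\{E^*_v\}_{v\in\cN_n}$. The restriction of $x$ to $e$ is $\sum_i(x_i-\ell_x(\zeta_i))E_i$. It lies in $L_e$ exactly when $\eta_e(x)=0$. As $|L'_e/L_e|=|G_e|$, the map $\overline{L}'\to\prod_eG_e$ is onto, and its kernel is freely generated by the $E_v^*$. Finally, adding $E_v^*$ increases $\Delta_v$ by one and preserves the other increments.
\end{proof}

Define
$$y_{v,e}(x):=\frac1{t_e}\Big(\frac{x_v}{o_{v,e}}-\frac{x_u}{o_{u,e}}\Big)\ \text{ if $e$ is long},\qquad y_{v,e}(x):=0\ \text{ if $e$ is dead}.$$
For an inner string $y_{u,e}=-y_{v,e}$. Since $\ell_x(1,0)=-y_{v,e}(x)$, identity (\ref{eq:zeta}) gives
\begin{equation}\label{eq:ell}
\ell_x(\zeta_1)=\rho_{v,e}\,x_v-y_{v,e}(x)/o_{v,e}.
\end{equation}
Combining this with (\ref{eq:sumrho}) and Lemma \ref{lem:theta}{\it (a)} we get
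\begin{equation}\label{eq:Delta}
\Delta_v(x)-1+\sum_e\theta_{v,e}(x)=\sum_e\frac{y_{v,e}(x)}{o_{v,e}}=:(Ax)_v.
\end{equation}
The $\nu\times\nu$ matrix $A$ is symmetric, with non-positive off-diagonal entries. Its quadratic form is $\sum_{e\in\cE_n}t_e\,y_{v,e}(x)^2$, which is positive definite because there is an arrow string. Hence $A^{-1}$ has non-negative entries. By \ref{p:finite}, $nA$ belongs to a finite list. Moreover, $A$ arises from the negative of the intersection matrix by eliminating the strings, so
\begin{equation}\label{eq:H}
|H|=\det A\cdot\textstyle\prod_e\alpha_e=O(n^{\varepsilon-\nu}).
\end{equation}

\subsection{Restriction to a rectangle of size $O(n)$}

\begin{lemma}\label{lem:rect}
One has $\Delta_v(l)=(Al)_v+O(1)$ for all $h$ and $l$. For every sufficiently large integer $C$, independent of $n$ and $h$, the lattice homology of $(M_n,h)$ is $\bH_*(R,w_h)$, where $R=[-Cn,Cn]^{\cN_n}$.
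\end{lemma}
\begin{proof}
By Lemma \ref{lem:theta}{\it (a)}, $\hat x_1$ is obtained by rounding up $\ell_x(\zeta_1)$ in $x_1+\Z$. So $\Delta_v(l)$ is non-increasing in $l_u$ for $u\neq v$. Let $R(a,b)$ be a rectangle with $a_v<b_v$. If $\Delta_v(b-E_v)\geq0$, then pushing in the face $l_v=b_v$ by one step increases no weight. The same is true for the face $l_v=a_v$ if $\Delta_v(a)\leq0$. In both cases we get deformation retractions of all the spaces $S_\kappa\cap R(a,b)$.

We have $\Delta_v(0)\geq1$ for all $v$. By the minimality of $s_h$ in $\cS'$,
\begin{equation}\label{eq:pos}
\Delta_v(l)\geq1\ \text{ for all }v\quad\Longrightarrow\quad l\geq0.
\end{equation}
Let $a\leq0$, $a\neq0$. By (\ref{eq:pos}) some $v$ has $\Delta_v(a)\leq0$. Then $a_v<0$, since $a_v=0$ would give $\Delta_v(a)\geq\Delta_v(0)$. So the lower corner can be moved to $0$.

By (\ref{eq:Delta}), $\Delta_v(l)=\Delta_v(0)+(Al)_v+O(1)$. The entries of $A$ are bounded. Hence, for a large constant $C_0$, rounding a real solution gives a lattice point $b^0$ with
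$$C_0\leq\Delta_v(0)+(Ab^0)_v\leq C_0+O(1)\qquad\text{for all }v.$$
Then $b^0\geq0$ by (\ref{eq:pos}). Since $Ab^0$ is bounded from above and $A^{-1}\geq0$, we get $b^0=O(n)$. This in turn gives $\Delta_v(0)=O(1)$, which proves the first statement.

If $b\geq b^0$ and $b\neq b^0$, then by positive definiteness some $v$ has $b_v>b^0_v$ and $(A(b-b^0))_v>0$. As $C_0$ is large, $\Delta_v(b-E_v)\geq0$. So the upper corner can be moved to $b^0$. Thus $R$, and every large rectangle $R(0,b)$, retracts to $R(0,b^0)$. Now use Theorem \ref{th:red}.
\end{proof}

\section{The contributions of the nodes}

\subsection{The numbers $B_j(v)$}\label{ss:B}

\begin{para}
Fix $v\in\cN_n$. Let $P_v$ be the quotient of $\oplus_e\frac1{o_{v,e}}\Z$, summed over the strings at $v$, by the integral vectors with coordinate sum zero. (This is the Picard group of an orbifold projective line.) For $D\in P_v$ set
$$\deg D=\textstyle\sum_eD_e,\qquad\delta(D)=1+\sum_e\lfloor D_e\rfloor.$$
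An element $D$ is determined by its fractional parts together with either $\deg D$ or $\delta(D)$. By (\ref{eq:sumrho}) there is an element $\lambda_v\in P_v$ of degree zero whose entries are congruent to $-\rho_{v,e}$ mod $\Z$. It has finite order $\mu_v$.

Let $O=D+\Z\lambda_v$ be an orbit, and put $\delta_i=\delta(D+i\lambda_v)$. Consider the weight function on $\Z$ with increments $\delta_i$. Its chain complex $\cL^O$ has differential
\begin{equation}\label{eq:dO}
\partial[i,i+1]=U^{\max\{0,-\delta_i\}}[i+1]-U^{\max\{0,\delta_i\}}[i].
\end{equation}
Let $T_v$ be the translation by $\mu_v$. Then $\partial$ is a $\mu_v\times\mu_v$ matrix over $\F[T_v^{\pm1}][U]$. Its determinant is $\pm(U^{h^+}-T_vU^{h^-})$, where $h^\pm$ is the sum of $\max\{0,\pm\delta_i\}$ over a period. Hence, over the discrete valuation ring $\F(T_v)[U]_{(U)}$, it is equivalent to a diagonal matrix with entries $U^\ell$, $\ell\geq0$. We call these exponents the {\it lengths} of $O$. Their sum is $\min\{h^+,h^-\}$.

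Every proper minor of the matrix is zero or a monomial with coefficient $\pm1$. So the lengths do not depend on $\F$. A positive length occurs exactly when $\delta$ takes both signs on $O$. This happens only for finitely many orbits, because $\delta-\deg$ is bounded.
\end{para}

\begin{definition}
For $j\geq1$, let $B_j(v)$ be the total number of lengths $\ell\geq j$ of all the orbits $O\subset P_v$.
\end{definition}

\begin{lemma}\label{lem:positive}
$B_1(v)\geq1$ for every $v\in\cN_n$.
\end{lemma}
\begin{proof}
Let $w$ be the node of $\Gamma_1$ under $v$, with multiplicity $m_w$. When $E_w$ is created it is a $(-1)$--curve. The rest of the total transform of $f$ meets it in at least three points. The local intersection numbers are positive and their sum is $m_w$, so none of them is divisible by $m_w$. Later blow ups change them by multiples of $m_w$. Thus no rotation number at $w$ is an integer.

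The part of the Milnor fiber of $f$ lying over $E_w$, once capped off, is therefore a cyclic cover of $\mathbb P^1$ with at least three branch points. Hence its components have positive genus.

The Milnor fibers of $z$ and $f$ are the same surface. The part over $E_v$ is a union of some of these components. It is a cyclic cover of the rational curve $E_v$, branched exactly at the strings with $\rho_{v,e}\notin\Z$. So the number $k$ of such strings is at least three. Then $\delta(\lambda_v)+\delta(-\lambda_v)=2-k<0$, while $\delta(0)=1$. Thus $\delta$ takes both signs on the orbit of $0$.
\end{proof}

\subsection{The type of a lattice point}

For $x\in\overline{L}'$ let $D_v(x)\in P_v$ be the element with
$$\delta(D_v(x))=\Delta_v(x)\qquad\text{and fractional parts}\qquad\lfloor o_{v,e}\theta_{v,e}(x)\rfloor/o_{v,e}.$$
We call $\{D_v(x)\}_v$ the {\it type} of $x$. The next statement splits it into a periodic term and a slowly varying term.

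\begin{proposition}\label{prop:key}
Fix $h\in H$. There are elements $D_v^h\in P_v$ and affine functions $Y_{v,e}(l)=\gamma_{v,e}+y_{v,e}(l)$ such that
\begin{equation}\label{eq:key}
D_v(s_h+l)=D_v^h+l_v\lambda_v+\big(\lfloor Y_{v,e}(l)\rfloor/o_{v,e}\big)_e.
\end{equation}
Here $|\gamma_{v,e}|<1$, $Y_{u,e}=-Y_{v,e}$ for an inner string, and $Y_{v,e}=0$ for a dead one.
\end{proposition}
\begin{proof}
Let $\gamma_{v,e}$ represent the value of $\eta_e(s_h)$ at $(1,0)$. For a dead string we take $\gamma_{v,e}=0$, and for an inner one $\gamma_{u,e}=-\gamma_{v,e}$. Put $x=s_h+l$. By (\ref{eq:zeta}), $o_{v,e}\theta_{v,e}(x)$ is congruent mod $\Z$ to the value of $\eta_e(x)$ at $(1,0)$, that is, to $Y_{v,e}(l)$. So the $e$--th fractional part of $D_v(x)$ is
$$\theta_{v,e}(x)-\frac{Y_{v,e}(l)}{o_{v,e}}+\frac{\lfloor Y_{v,e}(l)\rfloor}{o_{v,e}}.$$
By (\ref{eq:ell}), the first two terms together are congruent to a constant minus $l_v\rho_{v,e}$. By (\ref{eq:Delta}), $\deg D_v(x)$ is a constant plus $\sum_e\lfloor Y_{v,e}(l)\rfloor/o_{v,e}$. Therefore $D_v(x)-l_v\lambda_v-(\lfloor Y_{v,e}(l)\rfloor/o_{v,e})_e$ has constant fractional parts and constant degree.
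\end{proof}

Set $\tau_n:=\prod_{e\in\cE_n}t_e$.

\begin{lemma}\label{lem:count}
Every element of $\prod_vP_v$ is the type of $\tau_n+O(n^{\varepsilon-1})$ elements of $\overline{L}'$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:theta}{\it (b)} we have to count, separately for each string $e$, the elements of $G_e$ which give the prescribed fractional parts. For a dead string there is exactly one, since $\alpha_e=o_{v,e}$. For an arrow string there are $\alpha_e/o_{v,e}+O(1)=t_e+O(1)$.

Let $e$ be inner, and drop the index $e$. The form $\ell_{E_v}$ generates $G_e$. By (\ref{eq:ell}), applied at both ends, its $i$--th multiple ($0\leq i<\alpha$) satisfies
$$o_u\theta_u=\frac{i}{t\,o_v},\qquad o_v\theta_v\equiv i\,o_v\rho_v-\frac{i}{t\,o_v}\pmod{o_v}.$$
For $a\,t\,o_v<i<(a+1)\,t\,o_v$, where $0\leq a<o_u$, we get $\lfloor o_u\theta_u\rfloor=a$ and $\lfloor o_v\theta_v\rfloor\equiv i\,o_v\rho_v-a-1$ mod $o_v$. The integer $o_v\rho_v$ is coprime to $o_v$. Hence each pair of values occurs $t+O(1)$ times. Now multiply over all the strings.
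\end{proof}

\section{The proof of the structure theorem}

\subsection{Periodic complexes}
We need an elementary case of the approximation of ranks over amenable group algebras, cf. \cite{El}. For a finite set $\Omega\subset\Z^\nu$ let $\partial\Omega$ be the set of its points which have a neighbour outside $\Omega$.

\begin{lemma}\label{lem:approx}
Let $\Lambda\subset\Z^\nu$ be a sublattice of index $\mu$. Let $F=\oplus_{l\in\Z^\nu}V$, where $V$ is a finite dimensional $\F$--vector space, and let $\Lambda$ act by translations. Let $\phi$ be an $\F[\Lambda]$--linear map from $F$ to a free $\F[\Lambda]$--module, of rank $p$ over the field of fractions. Then the restriction of $\phi$ to $F_\Omega=\oplus_{l\in\Omega}V$ has $\F$--rank $p|\Omega|/\mu+O(|\partial\Omega|)$.
\end{lemma}
\begin{proof}
The module $F$ is free of rank $m=\mu\dim V$. Choose $p$ elements whose images are independent over $\F[\Lambda]$, and $m-p$ independent elements of $\ker\phi$. Each of these has $|\Omega|/\mu+O(|\partial\Omega|)$ translates in $F_\Omega$. Up to the stated error, the rank of $\phi|_{F_\Omega}$ is therefore at least $p|\Omega|/\mu$, and its nullity is at least $(m-p)|\Omega|/\mu$. The sum of the two is $m|\Omega|/\mu$.
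\end{proof}

\begin{para}\label{p:model}
Fix $j\geq1$ and a collection ${\bf O}=\{O_v\}_v$ of orbits. The weight function on $\Z^{\cN_n}$ which is the sum of the corresponding one-variable functions has chain complex $\cL^{\bf O}=\otimes_v\cL^{O_v}$, the tensor product being taken over $\F[U]$. Let $K$ be the field of rational functions in the variables $T_v$, and put
$$b_q({\bf O}):=\dim_KH_q\big((\cL^{\bf O}/U^j)\otimes K\big).$$
Over $K[U]_{(U)}$ the complex $\cL^{\bf O}$ is a direct sum of Koszul complexes of sequences $\{U^{\ell_v}\}_v$, where each $\ell_v$ runs over the lengths of $O_v$. By a change of basis such a sequence becomes $(U^{\min\ell_v},0,\ldots,0)$. Hence modulo $U^j$ its $q$--th Koszul homology has dimension $\binom\nu q\min\{j,\min_v\ell_v\}$. Summation gives
\begin{equation}\label{eq:model}
\sum_{\bf O}b_q({\bf O})=\binom\nu q\sum_{i=1}^j\ \prod_vB_i(v),
\end{equation}
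and only finitely many ${\bf O}$ contribute.
\end{para}

\subsection{The proof of Theorem \ref{th:main}{\it (b)}}

Take $R$ as in Lemma \ref{lem:rect}. If the type of $s_h+l$ lies in a collection ${\bf O}$ which contributes to (\ref{eq:model}), then all the $\Delta_v(l)$ are bounded, so $l=O(n)$. Enlarge $C$ so that all these points belong to $R$. Conversely, the increments are bounded on $R$, so only boundedly many types occur in $R$.

Fix $h$. We partition the lattice points of $R$ into {\it chambers} according to the values of all the $\lfloor Y_{v,e}\rfloor$. The functions $Y_{v,e}$ are bounded on $R$. Thus there are $O(1)$ chambers, separated by $O(1)$ hyperplanes, and each chamber $\Omega$ has $|\partial\Omega|=O(n^{\nu-1})$. By (\ref{eq:key}), the increments of $w_h$ on $\Omega$ coincide with those of a weight function from \ref{p:model}. Denote its collection of orbits by ${\bf O}(\Omega)$.

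Consider the matrix of the $q$--th differential of $\cL_*(R,w_h)/U^j$. Delete the columns of those cubes whose vertices do not lie in a single chamber. This changes the rank by $O(n^{\nu-1})$. The remaining matrix is block diagonal, with one block for each chamber. Up to $O(n^{\nu-1})$ columns, the block of $\Omega$ is the differential of $\cL^{{\bf O}(\Omega)}/U^j$ restricted to the cubes whose smallest vertex is in $\Omega$. Apply Lemma \ref{lem:approx} with $\Lambda=\oplus_v\mu_v\Z$ and $\mu=\prod_v\mu_v$ to two consecutive differentials. We get
$$\dim H_q(\cL_*(R,w_h)/U^j)=\sum_\Omega b_q({\bf O}(\Omega))\,\frac{|\Omega|}\mu+O(n^{\nu-1}).$$

Now sum over $h$. Each ${\bf O}$ contains exactly $\mu$ types. By Lemma \ref{lem:count}, (\ref{eq:H}) and (\ref{eq:model}),
\begin{equation}\label{eq:sum}
\sum_h\dim H_q(\cL_*(R,w_h)/U^j)=\binom\nu q\,\tau_n\sum_{i=1}^j\prod_vB_i(v)+O(n^{\varepsilon-1}).
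\end{equation}
Set $\beta_{q,j}=\sum_{i=1}^jB_i(\bH_q)$ and $\beta_{-1,j}=0$. Both the kernel and the cokernel of $U^j$ on $\bH_{q,red}$ have dimension $\beta_{q,j}$. Hence the left hand side of (\ref{eq:sum}) equals $\beta_{q,j}+\beta_{q-1,j}$, plus $j|H|$ if $q=0$. This last term is absorbed by the error. Induction on $q$ gives
$$\beta_{q,j}=\binom{\nu-1}q\,\tau_n\sum_{i=1}^j\prod_vB_i(v)+O(n^{\varepsilon-1}).$$
Subtracting the same identity for $j-1$ ends the proof. \qed

\subsection{The $U$--action}

\begin{proposition}\label{prop:convex}
For each $h$ there is a convex function $W:R\to\R$, with Lipschitz constant $O(1)$, such that $w_h=W+O(1)$ at the lattice points of $R$.
\end{proposition}
\begin{proof}
Along an orbit of $\lambda_v$ the $e$--th fractional part takes each of its $o_{v,e}$ possible values equally often. Hence the mean of $\delta$ over the orbit of $D$ is $\deg D$ plus a constant. By (\ref{eq:key}), the mean over the orbit of $D_v(s_h+l)$ has the form
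$$\overline\Delta_v(l)=c_v+\textstyle\sum_e\lfloor Y_{v,e}(l)\rfloor/o_{v,e}.$$
The constant $c_v$ is $O(1)$, since the types occurring in $R$ are bounded.

The function $\Phi(y)=\int_0^y\lfloor s\rfloor\,ds$ is convex. Choose a node $v(e)$ at an end of each long string $e$, and set
$$W(l)=\sum_{e\in\cE_n}t_e\,\Phi(Y_{v(e),e}(l))+\text{(an affine function)}.$$
Recall that $\partial Y_{v,e}/\partial l_v=1/(t_eo_{v,e})$, and that $\lfloor-y\rfloor=-\lfloor y\rfloor-1$ for $y\notin\Z$. So the affine function can be chosen such that $W(0)=0$ and $\partial W/\partial l_v=\overline\Delta_v$ wherever the $Y_{v,e}$ of the long strings at $v$ are non-integral. In particular, $W$ has Lipschitz constant $O(1)$ on $R$.

Consider a lattice segment in $R$ parallel to $E_v$. The functions $Y_{v,e}$ of the long strings at $v$ are strictly increasing and bounded on it, so they take integral values at $O(1)$ points. Between two such points $\Delta_v$ is bounded and $\mu_v$--periodic, with mean $\partial W/\partial l_v$. Hence $w_h-W$ varies by $O(1)$ along the segment. Every lattice point of $R$ is joined to $0$ by at most $\nu$ such segments.
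\end{proof}

\begin{para}{\bf The end of the proof of Theorem \ref{th:main}.}
By Proposition \ref{prop:convex} there is an integer $C_1$, depending only on $f$, such that for every $\kappa$
$$S_\kappa\cap R\ \subset\ \{l\in R:W(l)\leq\kappa+C_1\}\ \subset\ S_{\kappa+2C_1}\cap R.$$
The set in the middle is convex. So the composed inclusion is zero on reduced homology, which proves {\it (a)} with $J=2C_1$.

It follows that $\dim\bH_{q,red}=\sum_{j=1}^JB_j(\bH_q)$. We may enlarge $J$ so that all the $B_j(v)$ vanish for $j>J$. Then {\it (c)} follows from {\it (b)}, Lemma \ref{lem:positive} and \ref{p:finite}. \qed
\end{para}

\section{The irreducible case. Examples}

\subsection{The proof of Theorem \ref{th:irr}}

We use the notation of \ref{p:irr} and the standard description of $\Gamma_1$, see \cite{EN}. It has nodes $v_1,\ldots,v_g$, and $v_i$ has multiplicity $a_ip_ip_{i+1}\cdots p_g$. The string $e_i$ from $v_i$ to $v_{i+1}$ has determinant $q_{i+1}$ and $d_{e_i}=p_{i+1}\cdots p_g$. The arrow string $e_g$ at $v_g$ is empty. The three rotation numbers $\rho_1,\rho_2,\rho_3$ at $v_i$ have denominators $p_i$, $a_i$, $a_ip_i$. The second one belongs to $e_{i-1}$ if $i>1$. The third one belongs to $e_i$, and $\rho_3\equiv1/(a_ip_i)$ mod $\Z$.

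The formula for $\varepsilon=\nu$ follows from (\ref{eq:exp}). If $n$ is coprime to every $a_ip_i$, then by Lemma \ref{lem:cover}
$$\tau_n=\frac n{a_gp_g}\prod_{i=1}^{g-1}\frac{n\,q_{i+1}}{a_ip_ia_{i+1}}=n^g\prod_{i=1}^g\frac{q_i}{p_ia_i^2}.$$

Fix $i$ and drop it from the notation. Let $\lambda\in P_v$ be the element defined by the rotation numbers of $\Gamma_1$. By Lemma \ref{lem:cover} and (\ref{eq:zeta}), the element $\lambda_v$ of $\Gamma_n$ is $\bar n\lambda$, where $\bar nn\equiv1$ mod $ap$. Each orbit contains exactly one element of the form $D^k=(0,0,k/ap)$, $k\in\Z$.

For $0\leq s<ap$ write $\lceil s\rho_1\rceil=s\rho_1+k_1/p$ and $\lceil s\rho_2\rceil=s\rho_2+k_2/a$. Then
$$\delta(D^k+s\lambda)=1+\frac{s-k_1a-k_2p}{ap}+\Big\lfloor\frac{k-s}{ap}\Big\rfloor.$$
The middle term is an integer. As $0\leq k_1<p$ and $0\leq k_2<a$, it equals $0$ if $s\in\langle p,a\rangle$, and $-1$ otherwise. For $k<0$ or $k\geq ap$ the function $\delta$ does not change sign on the orbit. For $0\leq k<ap$ we obtain
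\begin{equation}\label{eq:semi}
\delta(D^k+s\lambda)=\begin{cases}\ \ 1&\text{if }s\leq k\text{ and }s\in\langle p,a\rangle,\\ -1&\text{if }s>k\text{ and }s\notin\langle p,a\rangle,\\ \ \ 0&\text{otherwise.}\end{cases}
\end{equation}
Read in the order $s=0,\bar n,2\bar n,\ldots$ mod $ap$, these sequences determine the numbers $B_j(v)$ for every $n$ coprime to all the $a_ip_i$.

Assume that $n\equiv\pm1$ mod $ap$. Then the cyclic sequence (\ref{eq:semi}) changes sign at most twice, so the weight function has at most one local minimum (a point or a plateau) per period. By (\ref{eq:dO}), the cokernel of $\partial$ mod $U$ is then at most one-dimensional. Hence the orbit has at most one positive length, namely $\min\{h^+,h^-\}$.

Here $h^+$ is the number of semigroup elements which are at most $k$. By the symmetry of the semigroup, $h^-$ is the number of those which are at most $ap-a-p-1-k$. The length is therefore at least $j$ exactly when $s_j\leq k\leq ap-a-p-1-s_j$. Thus
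$$B_j(v)=\max\{0,\ ap-a-p-2s_j\},$$
which gives the formula for $c$. \qed

\subsection{Examples}

\begin{example}
For $f=x^2+y^3$ we have $B_1=1$ and $B_2=0$, so $c=1/6$. This agrees with the known value $\dim HF_{red}(\Sigma(2,3,6k+1))=k$. For $f=x^2+y^7$ and $n\equiv\pm1$ mod $14$ we have $B_1=5$, $B_2=1$ and $B_3=0$. Hence $\bH_{0,red}$ has $4n/14+O(1)$ summands of length one and $n/14+O(1)$ summands of length two.
\end{example}

\begin{example}
Let $f$ have Newton pairs $(2,3)$ and $(2,1)$, so that $a_2=13$. For $n=78k+1$ we have $\tau_n=n^2/2028$, $B_1(v_1)=1$, $B_2(v_1)=0$ and $B_1(v_2)=11$. Therefore
$$\dim\bH_{0,red}=33k^2+O(k),\qquad\dim\bH_1=33k^2+O(k),\qquad\dim\widehat{HF}=132k^2+O(k).$$
The quadratic terms cancel in the Euler characteristic, as they must by \cite{NW}.

For $n\equiv2$ mod $156$ the link is still a rational homology sphere, but now $\varepsilon=\nu=3$. The growth is cubic, and the dimensions of $\bH_{0,red}$, $\bH_1$ and $\bH_2$ are asymptotically in the ratio $1:2:1$. So the degree of growth does depend on the residue class of $n$.
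\end{example}

\begin{example}
Let $f=x^3+y^3$ and $3\nmid n$. There is one node, with three arrow strings. Each has $t_e=n/3$, and the three rotation numbers are equal mod $\Z$, with denominator $3$. On an orbit whose fractional parts are not all equal, $\delta$ varies by at most one. On the other orbits it takes three consecutive values. So only the orbit of $0$ contributes, with a single length equal to one. Hence
$$\dim HF_{red}(M_n)=n^3/27+O(n^2).$$
\end{example}

\end{document}
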